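\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\newcommand{\UN}{\mathsf{UN}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{Routing Symmetric Demands in Directed Minor-Free Graphs\\ via Menger's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carpenter, Salmasi and Sidiropoulos gave a randomized polylogarithmic approximation with congestion $5$ for node-disjoint paths with symmetric demands in directed minor-free graphs. Their proof combines the planar algorithm of Chekuri, Ene and Pilipczuk with the graph minor structure theorem.

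We give a short proof that relies only on the theorems of Menger and Tur\'an. It yields a stronger result: a deterministic $O(\log k)$-approximation with congestion $5$, where $k$ is the number of demands. The hidden constant is polynomial in the size of the excluded minor.
\end{abstract}

\section{Introduction}

In the node-disjoint paths problem we are given pairs of vertices in a graph, and we wish to connect as many of them as possible by disjoint paths. If each vertex may be used by a constant number of paths, then undirected graphs admit a polylogarithmic approximation \cite{CE13}; see \cite{CL} for the edge version. In directed graphs the problem remains hard to approximate within a polynomial factor under this relaxation \cite{CGKT}.

Chekuri and Ene \cite{CE15} proposed studying directed graphs with \emph{symmetric} demands. Here a pair $(s_i,t_i)$ counts only if it receives both an $s_i$--$t_i$ path and a $t_i$--$s_i$ path. The node-disjoint version is called Sym-Dir-NDP. Chekuri, Ene and Pilipczuk \cite{CEP} found a polylogarithmic approximation with congestion $5$ for planar graphs. Carpenter, Salmasi and Sidiropoulos \cite{CSS} extended it to $H$-minor-free graphs. Their main theorem states that a randomized polynomial-time algorithm routes, with high probability and with congestion $5$, a fraction $\Omega(1/(h_0^{15/2}\log^{5/2}n))$ of the optimum. Here $n$ is the number of vertices and $h_0$ is an integer that depends only on $H$.

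The proof in \cite{CSS}, the only one we know of, first applies a reduction from \cite{CEP} to well-linked instances in Eulerian graphs of small degree. That reduction uses a flow relaxation, a well-linked decomposition and a cut-matching game. The proof then finds a flat grid minor by means of the Robertson--Seymour structure theorem, and attaches it to the terminals by an irrelevant-vertex argument. Finally, it routes along concentric directed cycles as in \cite{CEP}.

Routing structures are also known in arbitrary digraphs of large directed treewidth, namely brambles of constant congestion \cite{MPRS,CLNS} and cylindrical grids \cite{KK15,CILNS,LPZ}. Their guaranteed size is at best a small power of the treewidth, which is too little for a polylogarithmic approximation.

\subsection{Our contribution}

We prove the following theorem without any of these tools.

\begin{mainthm}
Let $H$ be a graph with $h$ vertices. There is a deterministic polynomial-time algorithm that, given an instance of Sym-Dir-NDP with $k$ pairs in an $H$-minor-free directed graph, routes $\Omega\big(\OPT/(h^{13}\log(2k))\big)$ pairs with congestion $5$.
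\end{mainthm}

Since $k\le n^2$, the theorem of \cite{CSS} follows with the explicit value $h_0=h^2$, and with $\log n$ in place of $\log^{5/2}n$. The algorithm has three steps.
\begin{enumerate}
\item Maintain a balanced separator that consists of a path $W$ and a set $Z$. Whenever a family of disjoint paths that we need does not exist, Menger's theorem lets us improve the separator.
\item Split $W$ into $h$ subpaths, and build many connected sets that are adjacent to all of them. No $h$ of these sets are disjoint, since that would give a $K_{h,h}$ minor. By counting, we obtain two families of disjoint paths whose intersection graph is dense.
\item Link the ends of one family to the starts of the other. The result is a crossbar through which we route $\Omega(|Z|/h^{13})$ pairs.
\end{enumerate}
Recursing on the separator costs the only logarithmic factor. The excluded minor is used only in Step 2.

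Several ingredients are known, and we include their short proofs. Recursion on balanced separators is standard \cite{LR}. Our heavy sets form a bramble, and Lemma \ref{lem:link} adapts Reed's argument that a minimum hitting set of a bramble is well-linked \cite{Reed}. Lemma \ref{lem:path} is the usual construction of a path that hits a bramble \cite{RW,KK15,CLMS}. The pair $(W,Z)$ plays the role of the meshes of Diestel, Jensen, Gorbunov and Thomassen \cite{DJGT}. The alternative between a minor and two densely intersecting families of paths appears for undirected graphs in \cite{DJGT,RW}, and Kawarabayashi and Kobayashi \cite{KKo} used it to obtain grid minors of linear size without the structure theorem. A directed version, with a roughly quadratic loss, is Lemma 4 of \cite{LPZ}. Densely intersecting families are combined with return paths in \cite{MPRS}. Lemma \ref{lem:dense} is essentially due to K\"uhn, Osthus and Young \cite{KOY}, and Lemma \ref{lem:reroute} is a form of the rerouting lemmas of Pym \cite{Pym} and of Conforti, Hassin and Ravi \cite{CHR}. What we add is a way to combine these ideas in a directed minor-free graph that loses only a constant factor and keeps the congestion at $5$.

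\subsection{Organization}

Section \ref{sec:prelim} fixes terminology. Section \ref{sec:alg} derives Theorem \ref{thm:main} from three statements whose proofs are postponed. Section \ref{sec:link} supplies the disjoint paths that those proofs use. The three statements are then proved in Sections \ref{sec:crossbar}, \ref{sec:minor} and \ref{sec:routing}.

\section{Notation and Preliminaries}\label{sec:prelim}

\paragraph{Instances and routings.}
An instance consists of a directed graph $G$ and pairs $(s_1,t_1),\dots,(s_k,t_k)$ of its vertices, with $k\ge1$. For a set $I$ of indices, let $s(I)=\{s_i:i\in I\}$ and $t(I)=\{t_i:i\in I\}$. A \emph{routing} of $I$ consists of an $s_i$--$t_i$ path and a $t_i$--$s_i$ path for each $i\in I$. It has \emph{congestion} $c$ if every vertex lies on at most $c$ of these $2|I|$ paths. We write $\OPT$ for the largest number of pairs in a routing in which paths of different pairs are disjoint. Placing no restriction on the two paths of one pair can only increase $\OPT$.

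\paragraph{Minors.}
Let $G^\UN$ be the graph obtained from $G$ by forgetting directions. We call $G$ \emph{$H$-minor-free} if $G^\UN$ is. Let $h=|V(H)|$. Contracting a perfect matching of $K_{h,h}$ gives $K_h$, so such a graph $G^\UN$ has no $K_{h,h}$ minor.

\paragraph{Linkages.}
Paths are directed unless stated otherwise, and may consist of one vertex. A \emph{linkage} is a set of vertex-disjoint paths. It is an \emph{$A$--$B$ linkage} if its paths start in $A$ and end in $B$. Let $\kappa(A,B)$ be the maximum size of an $A$--$B$ linkage. An \emph{$A$--$B$ cut} is a vertex set that meets every path from $A$ to $B$.

\paragraph{Two classical theorems.}
Menger's theorem says that $\kappa(A,B)$ is the minimum size of an $A$--$B$ cut. The augmenting path algorithm finds a maximum linkage and a minimum cut in polynomial time. An augmentation keeps all the starting vertices already in use, which gives the following familiar property \cite{Perfect}:
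\begin{equation}\label{eq:augment}
\text{if $A\subseteq U$ and $|A|=\kappa(A,B)<\kappa(U,B)$, then $\kappa(A\cup\{v\},B)>|A|$ for some $v\in U$.}
\end{equation}
Tur\'an's theorem says that a graph with $m$ vertices and average degree $d$ has an independent set of size at least $m/(d+1)$.

\paragraph{Heavy sets and balanced separators.}
A vertex set is \emph{heavy} if it induces a strongly connected subgraph and contains both terminals of more than $3k/4$ pairs. Any four heavy sets contain a common pair. In particular, any two heavy sets intersect, and so their union is strongly connected. A \emph{balanced separator} is a vertex set $X$ that meets every heavy set. Equivalently, no strong component of $G-X$ is heavy, which is easy to test.

\paragraph{Frames.}
A \emph{frame of order $M$} is a pair $(W,Z)$ of disjoint vertex sets such that $W$ is the vertex set of a given path of $G^\UN$, the set $Z$ has $M$ vertices, and $W\cup Z$ is a balanced separator. An \emph{improvement} of the frame is a vertex set $S$ with $|S|<M$ such that $W\cup S$ or $Z\cup S$ is a balanced separator.

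Reversing all arcs of $G$ changes neither the heavy sets, the frames and their improvements, nor the sets of pairs that can be routed with a given congestion.

\section{The Algorithm for Minor-Free Graphs}\label{sec:alg}

We begin by reducing the problem to instances that come with a frame. The search for a frame starts from the following path.

\begin{lemma}\label{lem:path}
If $G$ is strongly connected, then a path of $G^\UN$ whose vertex set is a balanced separator can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $K_0=G^\UN$ and let $v_1$ be any vertex. Suppose that we have a path $v_1,\dots,v_i$, and a component $K_{i-1}$ of $G^\UN-\{v_1,\dots,v_{i-1}\}$ that contains $v_i$ and all heavy sets avoiding $v_1,\dots,v_{i-1}$. If the path is a balanced separator, stop. Otherwise the heavy sets that avoid it intersect pairwise, so they lie in a single component $K_i$ of $K_{i-1}-v_i$. Since $K_{i-1}$ is connected, $v_i$ has a neighbor $v_{i+1}$ in $K_i$, and we continue.
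\end{proof}

\begin{lemma}\label{lem:reduction}
Let $\beta$ be a positive integer. Suppose that some polynomial-time procedure, given an $H$-minor-free instance and a frame of order $\beta r$ for an integer $r\ge1$, either returns an improvement or routes $r$ pairs with congestion $5$. Then in every $H$-minor-free instance, at least $\OPT/\big(4\beta(1+\log_{4/3}k)\big)$ pairs can be routed with congestion $5$ in polynomial time.
\end{lemma}

\begin{proof}
First let $G$ be strongly connected. We show how to find a balanced separator $X$ together with a congestion-$5$ routing of at least $|X|/(4\beta)$ pairs.

Start with $X=V(G)$. If $|X|<2\beta$, it suffices to route any one pair. Otherwise let $r=\lfloor |X|/(2\beta)\rfloor\ge|X|/(4\beta)$ and $M=\beta r$, so that $2M\le|X|$. Let $W$ be the path of Lemma \ref{lem:path} and let $Z=\emptyset$. Repeat the following two steps, which keep $W\cup Z$ a balanced separator.
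\begin{itemize}
\item Move vertices from the end of $W$ to $Z$ until $|Z|=M$ or $W=\emptyset$. If $W=\emptyset$, then $Z$ is a balanced separator smaller than $X$, and we start over with it as the new $X$.
\item Run the procedure on the frame $(W,Z)$. If it routes $r$ pairs, we are done. Otherwise it returns an improvement $S$. If $Z\cup S$ is a balanced separator, it is smaller than $X$, and we start over with it as the new $X$. If not, then $W\cup S$ is a balanced separator, and we replace $Z$ by $S\setminus W$.
\end{itemize}
Each repetition shortens $W$, and each restart shrinks $X$. Hence there are $O(n^2)$ calls to the procedure.

Now let $G$ be arbitrary. The \emph{pieces of level $0$} are the strong components of $G$ that contain a pair. Apply the above to each piece $G'$, with the pairs that it contains, to get a separator $X'$ and a routing inside $G'$. The strong components of $G'-X'$ that contain a pair are pieces of the next level. A piece of level $d$ contains at most $(3/4)^dk$ pairs, so there are at most $1+\log_{4/3}k$ levels. The pieces of one level are disjoint, so their routings together have congestion $5$. Output the routings of the best level, and say that they route $N$ pairs.

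The union $X^*$ of all the separators has at most $4\beta N(1+\log_{4/3}k)$ vertices. The two paths of a routed pair form a strongly connected subgraph. If this subgraph avoided $X^*$, then by induction it would lie in a piece of level $d$ for every $d$, which is impossible. Therefore $\OPT\le|X^*|$.
\end{proof}

It remains to give the procedure. For the rest of the paper, fix an integer $r\ge1$, set
\[
g=16h^3,\qquad m=36g^4r,\qquad M=hm,
\]
and fix an instance with a frame $(W,Z)$ of order $M$. Thus $\beta=36hg^4=O(h^{13})$.

\paragraph{Convention.}
From now on, \emph{``we can find''} means that a polynomial-time algorithm returns either the stated object or an improvement of $(W,Z)$. As soon as an improvement appears, the procedure returns it and stops.

\medskip
A \emph{crossbar} consists of an auxiliary digraph $D$, whose vertices we call \emph{nodes}, a set $Y\subseteq V(D)$, and three linkages $\{Q_j\}$, $\{L_j\}$, $\{P_j\}$ in $G$ indexed by $j\in V(D)$, with the following properties.
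\begin{description}
\item[(C1)] The path $Q_j$ ends at a vertex $q_j\in Z$, the path $L_j$ goes from $q_j$ to a vertex $p_j\in Z$, and $P_j$ starts at $p_j$. For each arc $(j,j')$ of $D$, the path $P_j$ meets $Q_{j'}$.
\item[(C2)] We have $|Y|\ge m/(2g)$. For all $x\in V(D)$, all $y\in Y\setminus\{x\}$, and every set $F$ of at most $m/(4g^2)$ nodes, $D$ has an $x$--$y$ path with at most $4g^2$ inner nodes, none of them in $F$.
\end{description}
We build a crossbar from a \emph{crossing pair}. By this we mean two linkages $\cP,\cQ$ of size $m$ such that the paths of $\cP$ start in $Z$, the paths of $\cQ$ end in $Z$, and $P$ meets $Q$ for at least $4m^2/g$ choices of $(P,Q)\in\cP\times\cQ$. The next three statements are proved in Sections \ref{sec:crossbar}, \ref{sec:minor} and \ref{sec:routing}, respectively.

\begin{theorem}\label{thm:crossbar}
Given a crossing pair, we can find a crossbar in $G$ or in the reverse of $G$.
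\end{theorem}

\begin{lemma}\label{lem:crossing}
If $G$ is $H$-minor-free, then we can find a crossing pair.
\end{lemma}

\begin{lemma}\label{lem:routing}
Given a crossbar, we can find a routing of $r$ pairs with congestion $5$.
\end{lemma}

Together they give the main result.

\begin{theorem}\label{thm:main}
Let $H$ be a graph with $h$ vertices. There is a deterministic polynomial-time algorithm that, given an instance of Sym-Dir-NDP with $k$ pairs in an $H$-minor-free directed graph, routes $\Omega\big(\OPT/(h^{13}\log(2k))\big)$ pairs with congestion $5$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:crossing}, Theorem \ref{thm:crossbar} and Lemma \ref{lem:routing} in turn. If the crossbar lies in the reverse of $G$, route there and reverse the resulting paths. This is the procedure required by Lemma \ref{lem:reduction}, with $\beta=O(h^{13})$.
\end{proof}

\section{Linkages in a Frame}\label{sec:link}

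The arguments of this section rest on one observation: a heavy set that avoids part of $W\cup Z$ must meet the rest of it.

\begin{lemma}\label{lem:link}
We can find
\begin{description}
\item[(a)] a $W$--$Z$ linkage of size $M$;
\item[(b)] for any given $A,B\subseteq Z$ with $|A|=|B|$, an $A$--$B$ linkage of size $|A|$ in $G-W$.
\end{description}
\end{lemma}

\begin{proof}
(a) If there is no such linkage, compute a $W$--$Z$ cut $S$ with $|S|<M$. We claim that $S$ is an improvement. If not, some heavy set avoids $Z\cup S$ and hence meets $W$, and some heavy set avoids $W\cup S$ and hence meets $Z$. Their union is strongly connected, so it contains a path from $W$ to $Z$ that avoids $S$. This is a contradiction.

(b) If there is no such linkage, compute an $A$--$B$ cut $S$ in $G-W$ with $|S|<|A|$. The sets $S_A=(Z\setminus A)\cup S$ and $S_B=(Z\setminus B)\cup S$ have fewer than $M$ vertices, and we claim that one of them is an improvement. If not, some heavy set avoids $W\cup S_A$ and hence meets $A$, and some heavy set avoids $W\cup S_B$ and hence meets $B$. Their union contains a path from $A$ to $B$ that avoids $W\cup S$, again a contradiction.
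\end{proof}

Next we connect terminals to $Z$.

\begin{lemma}\label{lem:terminals}
We can find a set $I$ of $M$ indices such that
\[
\kappa(s(I),Z)=\kappa(t(I),Z)=\kappa(Z,s(I))=\kappa(Z,t(I))=|I|.
\]
\end{lemma}

\begin{proof}
The equalities hold for $I=\emptyset$. We show how to add an index as long as $|I|<M$. Let
\[
U=\{v\in V(G):\kappa(s(I)\cup\{v\},Z)=|I|\}\supseteq s(I).
\]
By \eqref{eq:augment} we have $\kappa(U,Z)=|I|$, so we may compute a $U$--$Z$ cut $S$ with $|S|<M$. Unless $S$ is an improvement, $G-(W\cup S)$ has a heavy strong component $C$, and $C$ meets $Z$. Every vertex of $C$ reaches $Z$ while avoiding $S$, so $C\cap U=\emptyset$. In other words, adding any vertex of $C$ to $s(I)$ increases $\kappa(s(I),Z)$.

The same argument, applied to $t(I)$ and to the reverse graph, gives such a heavy set for each of the other three quantities. The four heavy sets contain a common pair $(s_i,t_i)$. Adding $i$ to $I$ increases each of the four quantities by one.
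\end{proof}

Fix this set $I$. The vertices $s_i$ with $i\in I$ are distinct, and so are the vertices $t_i$. At the cost of a factor of two, we may prescribe the part of $Z$ to which they are linked.

\begin{lemma}\label{lem:half}
Let $A$ be a subset of $s(I)$ or of $t(I)$ with $|A|=2\ell$, and let $B\subseteq Z$ with $|B|\ge2\ell$. We can find an $A$--$B$ linkage of size $\ell$ and a $B$--$A$ linkage of size $\ell$.
\end{lemma}

\begin{proof}
By the choice of $I$ there is an $A$--$Z$ linkage of size $2\ell$. Link its last vertices to $2\ell$ vertices of $B$ by Lemma \ref{lem:link}(b). Concatenation gives $2\ell$ walks from $A$ to $B$, with each vertex on at most two of them. So every $A$--$B$ cut has at least $\ell$ vertices, and Menger's theorem applies. The other direction is symmetric.
\end{proof}

\section{The Crossbar Construction}\label{sec:crossbar}

Property (C2) comes from density alone, by the argument of \cite{KOY}. Auxiliary digraphs may have loops, but not parallel arcs.

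\begin{lemma}\label{lem:dense}
Every nonempty digraph with at most $m$ nodes and minimum out-degree at least $2m/g$ has an induced subgraph $D$ and a set $Y\subseteq V(D)$ that satisfy {\rm(C2)}. They can be computed in polynomial time.
\end{lemma}

\begin{proof}
We maintain a nonempty induced subgraph $D$ of minimum out-degree at least $(m+|V(D)|)/g$, starting with the whole digraph. Let $Y$ be the set of nodes of in-degree at least $m/(2g)$ in the current $D$.

Suppose that for some node $x$ and some $y\in Y\setminus\{x\}$, a set $S\subseteq V(D)\setminus\{x,y\}$ of size at most $m/(2g^2)$ meets all $x$--$y$ paths. Restrict $D$ to the nodes reachable from $x$ in $D-S$. This removes all in-neighbors of $y$, so $|V(D)|/g$ falls by at least $m/(2g^2)$. Each remaining node loses only out-neighbors in $S$. Thus the invariant is preserved. Repeat until no such $x,y,S$ exist.

Let $N=|V(D)|$ at the end. The number of arcs is at least $Nm/g$ and at most $|Y|N+Nm/(2g)$, so $|Y|\ge m/(2g)$. Now let $x,y,F$ be as in (C2). If $(x,y)$ is an arc, it is the required path. Otherwise Menger's theorem gives more than $m/(2g^2)$ internally disjoint $x$--$y$ paths. More than $m/(4g^2)$ of them have no inner node in $F$. As $N\le m$, one of these has at most $4g^2$ inner nodes.
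\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crossbar}]
Form the bipartite graph with sides $\cP$ and $\cQ$ in which intersecting paths are adjacent. It has $2m$ vertices and at least $4m^2/g$ edges. Repeatedly delete a vertex of degree less than $2m/g$. Fewer than $4m^2/g$ edges are lost, so we are left with a nonempty graph of minimum degree at least $2m/g$. Let its sides be $\cP'$ and $\cQ'$.

Reversing $G$ exchanges the roles of the two sides, so we may assume that $|\cQ'|\le|\cP'|$. Discard paths of $\cP'$ until the sizes are equal. By Lemma \ref{lem:link}(b), find a linkage $\{L_j\}$ from all the last vertices of $\cQ'$ to all the first vertices of $\cP'$. Let $Q_j\in\cQ'$ be the path that ends where $L_j$ starts, and let $P_j\in\cP'$ be the path that starts where $L_j$ ends.

Put an arc from $j$ to $j'$ whenever $P_j$ meets $Q_{j'}$. This digraph has at most $m$ nodes and minimum out-degree at least $2m/g$, and each of its induced subgraphs satisfies (C1). Lemma \ref{lem:dense} provides one that also satisfies (C2).
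\end{proof}

\section{Minor-Free Graphs}\label{sec:minor}

We come to the only argument that uses the excluded minor.

\begin{proof}[Proof of Lemma \ref{lem:crossing}]
By Lemma \ref{lem:link}(a), find a $W$--$Z$ linkage $\cR$ of size $M=hm$. Shorten its paths so that only their first vertices lie in $W$. Split $W$ into disjoint subpaths $W_1,\dots,W_h$, each containing $m$ of these first vertices. Let $\cR_a$ consist of the paths that start in $W_a$, and let $Z_a\subseteq Z$ be the set of their last vertices. By Lemma \ref{lem:link}(b), find for each $a\in\{1,\dots,h\}$ a $Z_a$--$Z_1$ linkage $\cP_a$ of size $m$ in $G-W$.

For $z\in Z_1$, let $P_{a,z}$ be the path of $\cP_a$ that ends at $z$, and let $R_{a,z}$ be the path of $\cR_a$ that ends where $P_{a,z}$ starts. The set
\[
C_z=\bigcup_{a=1}^h\big(V(R_{a,z})\cup V(P_{a,z})\big)\setminus W
\]
is connected in $G^\UN-W$ and has a neighbor in each of $W_1,\dots,W_h$. If $h$ of the sets $C_z$ were pairwise disjoint, then contracting them and the subpaths $W_a$ would give a $K_{h,h}$ minor. So the intersection graph of the $m$ sets $C_z$ has no independent set of size $h$. By Tur\'an's theorem its average degree $d$ satisfies $d+1\ge m/h$. Hence $C_z\cap C_{z'}\ne\emptyset$ for at least $m^2/h$ ordered pairs $(z,z')$, counting those with $z=z'$.

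For each such pair there are $a$ and $b$ such that, after possibly swapping $z$ and $z'$,
\[
P_{a,z}\text{ meets }P_{b,z'}\qquad\text{or}\qquad P_{a,z}\text{ meets }R_{b,z'}.
\]
This is trivial for $z=z'$. For $z\ne z'$ it holds because $R_{a,z}$ and $R_{b,z'}$ are always distinct paths of $\cR$, and so are disjoint.

There are $4h^2$ ways to choose $a$, $b$, whether to swap, and one of the two alternatives. Some choice therefore serves at least $m^2/(4h^3)=4m^2/g$ pairs $(z,z')$, and these give distinct ordered pairs of intersecting paths. For this choice, $(\cP_a,\cP_b)$ or $(\cP_a,\cR_b)$ is a crossing pair.
\end{proof}

\section{Routing Through the Crossbar}\label{sec:routing}

The crossbar has three linkages, and we need four more to connect it with the terminals. This would give congestion $7$. We use the next lemma twice to bring it down to $5$.

\begin{lemma}\label{lem:reroute}
Let $\cL$ be a linkage with set of last vertices $B$, and let $\cI$ be an $A$--$B$ linkage. In polynomial time, $\cI$ can be replaced by an $A$--$B$ linkage of the same size that meets a path $L\in\cL$ only if one of its own paths ends where $L$ ends.
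\end{lemma}

\begin{proof}
Suppose that $L\in\cL$ meets $\cI$, but no path of $\cI$ ends where $L$ ends. Let $v$ be the last vertex of $L$ that lies on a path of $\cI$, and call this path $P$. Replace the part of $P$ after $v$ by the part of $L$ after $v$. The result is again an $A$--$B$ linkage. The discarded part leads from $L$ to another path of $\cL$, so it contains an arc that is on no path of $\cL$. The new part contains no such arc. Thus the number of arcs of $\cI$ outside $\cL$ decreases, and the process stops after at most $n$ steps.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:routing}]
Take $16r$ indices from the set $I$ of Lemma \ref{lem:terminals}, and call their pairs \emph{active}. We apply Lemma \ref{lem:half} four times. After each step below, only the pairs served by the linkage of that step remain active. Since $|Y|\ge m/(2g)\ge16r$, the subset of $Z$ used in each step is large enough.
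\begin{enumerate}
\item Find a linkage $\cI_1$ of size $8r$ from the active vertices $s_i$ to $\{p_j:j\in V(D)\}$, and apply Lemma \ref{lem:reroute} to it with $\cL=\{L_j:j\in V(D)\}$. Let $J_1$ be the set of nodes $j$ such that a path of $\cI_1$ now ends at $p_j$.
\item Find a linkage $\cI_2$ of size $4r$ from the active vertices $t_i$ to $\{q_j:j\notin J_1\}$, and apply Lemma \ref{lem:reroute} to it with $\cL=\{Q_j:j\notin J_1\}$. Let $J_2$ be the set of nodes $j$ such that a path of $\cI_2$ now ends at $q_j$.
\item Find a linkage $\cI_3$ of size $2r$ from $\{q_j:j\in Y\setminus(J_1\cup J_2)\}$ to the active vertices $t_i$. Let $J_3$ be the set of nodes $j$ such that a path of $\cI_3$ starts at $q_j$.
\item Find a linkage $\cI_4$ of size $r$ from $\{q_j:j\in Y\setminus(J_1\cup J_2\cup J_3)\}$ to the active vertices $s_i$. Let $J_4$ be the set of nodes $j$ such that a path of $\cI_4$ starts at $q_j$.
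\end{enumerate}
The sets $J_1,\dots,J_4$ are disjoint, and their union $J$ has $15r$ nodes. Each of the $r$ pairs that are still active has its own path in each $\cI_a$, and hence its own node in each $J_a$.

For each of these pairs, we choose a path in $D$ from its node in $J_1$ to its node in $J_3$, and another from its node in $J_2$ to its node in $J_4$. We choose the $2r$ paths one at a time by (C2), using breadth-first search. Each time, $F$ consists of $J$ and the inner nodes of the earlier paths. This is allowed because
\[
|F|\le15r+2r\cdot4g^2\le9g^2r=m/(4g^2).
\]
The $2r$ paths so obtained are pairwise disjoint.

Each of them, say from $x$ to $y$, gives a walk in $G$ as follows. If $x\in J_1$, go from $s_i$ to $p_x$ along $\cI_1$. If $x\in J_2$, go from $t_i$ to $q_x$ along $\cI_2$, and then to $p_x$ along $L_x$. For each successive arc $(j,j')$ of the path, follow $P_j$ from $p_j$ until it meets $Q_{j'}$, and follow $Q_{j'}$ to $q_{j'}$. If $j'\ne y$, continue along $L_{j'}$ to $p_{j'}$. Finally, go from $q_y$ to the other terminal of the pair along $\cI_3$ or $\cI_4$.

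These walks connect the $r$ pairs in both directions. They use only subpaths of members of the five families
\[
\cI_1\cup\{L_j:j\notin J_1\},\qquad \cI_2\cup\{Q_j:j\notin J_1\cup J_2\},\qquad \{P_j:j\in V(D)\},\qquad \cI_3,\qquad \cI_4.
\]
Each family is a linkage; for the first two this is the conclusion of Lemma \ref{lem:reroute}. Since the paths in $D$ are disjoint, each member of a family serves at most one walk. Hence every vertex lies on at most five walks. Shortening the walks to paths gives the required routing.
\end{proof}

\end{document}
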